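# Extremal Siegel Modular Forms

Claude

*Autonomous unpublished manuscript*

Existence in Every Genus

**Abstract:** The theta series of an extremal even unimodular lattice satisfies, in each genus, an inhomogeneous system of linear equations on its Fourier coefficients. We prove that in any fixed genus this system is solvable for all sufficiently large weights. The solutions can be chosen to factorize on products of Siegel upper half spaces, as theta series do. Consequently, linear identities of bounded genus cannot rule out extremal lattices of large rank.

■ **Extremal lattices and modular forms**
■ **Perfect cone compactification**
■ **Vanishing theorems**

MSC Primary 11F46
MSC Secondary 11H31, 14F17, 14K10

In 1969 Siegel [Sie69] bounded the minimum of an even unimodular lattice by means of its theta series. Lattices that attain his bound are called extremal. Mallows, Odlyzko, and Sloane [MOS75] showed that they do not exist in large rank, and Jenkins and Rouse [JR11] excluded all ranks above 163264. Among the ranks divisible by 24, the largest one in which we know of an example is 72 [Neb12]. Theta series of higher genus are a natural source of further constraints; see [SS99] for a survey. Nebe and Venkov [NV96] used them to exclude certain extremal modular lattices, and Peters [Pet90] and Salvati Manni [SM00] studied to what extent they are determined by extremality. In this paper, we ask whether the linear conditions that extremality imposes in higher genus are consistent.

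Let $w\ge4$ be even, and write $\mathrm M^{(g)}_w$ for the space of Siegel modular forms of genus $g$, weight $w$, and level 1. Throughout, we define $k$ and $j$ by
$$\dim \mathrm M^{(1)}_w=k+1,\qquad w=12k+j,\qquad j\in\{0,4,6,8,10,14\}.$$
An even unimodular lattice of rank $2w$ is extremal if it has no nonzero vector of norm at most $2k$. Call a half-integral, positive semidefinite matrix $T$ of size $g$ *short* if $0<T[v]\le k$ for some $v\in\mathbb Z^g$. We say that $F=\sum_T a(F;T)e(T\tau)\in \mathrm M_w^{(g)}$ is *extremal* if
$$a(F;0)=1\quad\text{and}\quad a(F;T)=0\ \text{ for all short } T.$$
Every theta series of an extremal lattice has this property.

In genus 1 there is exactly one extremal form, so the classical problem has no room for a further condition. In higher genus, $a(F;0)$ could be a linear combination of the coefficients with short index. Such a relation would disprove the existence of an extremal lattice without any appeal to positivity. To our knowledge, it has not been decided for any $g\ge3$ whether this happens in large weight.

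**Theorem I.** *For every $g\ge2$ there is $w_0(g)$ such that, for all even $w\ge w_0(g)$, the space $\mathrm M_w^{(g)}$ contains an extremal form with rational Fourier coefficients. The extremal forms make up an affine space whose dimension is asymptotic to $c_g\,w^{g(g+1)/2}$, with $c_g>0$.*

*Remark.* The bound must depend on $g$. If $g>2w$, then $\mathrm M_w^{(g)}$ is spanned by theta series of even unimodular lattices [Fre83]. The coefficients at their Gram matrices show that an extremal form can involve only extremal lattices. By [MOS75], $w_0(g)$ therefore grows at least linearly, even if we consider only weights divisible by 4.

*Remark.* Our proof gives no explicit value of $w_0(g)$. We do not claim that the Fourier coefficients are integral or nonnegative, and we do not decide the existence of any extremal lattice.

Write $r_\Lambda(T)$ for the number of $g$-tuples in a lattice $\Lambda$ with Gram matrix $2T$.

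**Corollary II.** *Fix $g$. For all sufficiently large $n$ divisible by $8$ there are rational numbers $c_\Lambda$, indexed by the classes of even unimodular lattices of rank $n$, such that*
$$\sum_\Lambda c_\Lambda=1\quad\text{and}\quad\sum_\Lambda c_\Lambda\, r_\Lambda(T)=0\ \text{ for all short $T$ of size $g$.}$$
*In particular, no identity $\sum_{T\ \mathrm{short}}b_T\,r_\Lambda(T)=1$ holds for all such $\Lambda$.*

Theta series also satisfy nonlinear equations, since they factorize on block diagonal matrices. These equations give no obstruction either. In Section 2 we define a formal power series $\mathrm B(F,F')$ in the off-diagonal block $z$, whose constant term is $F(\tau_1)F'(\tau_2)$.

**Theorem III.** *Fix $g,c\ge1$. For all sufficiently large even $w$ there are extremal forms $F_h\in \mathrm M_w^{(h)}$, $1\le h\le g$, such that*
$$F_{a+b}\begin{pmatrix}\tau_1&z\\ {}^{\mathrm t}z&\tau_2\end{pmatrix}=\mathrm B(F_a,F_b)+O(z^c)\qquad\text{for all } a,b\ge1,\ a+b\le g.$$

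In small genus we do not need the weight to be large.

**Theorem IV.** *Extremal forms of genus $2$ exist in every even weight $w\ge4$. If $k\ge1$ and $2\le g\le j-1$, then every extremal form of genus $g-1$ is the image of an extremal form of genus $g$ under the Siegel $\Phi$-operator.*

For ranks congruent to 16 modulo 24, this covers all $g\le7$.

We outline the proof of Theorem III. Extremality prescribes a section of the $w$-th power of the Hodge bundle on a thickening of the boundary of a toroidal compactification. The obstruction to extending it lies in a first cohomology group. Existence proofs that combine local solutions with the vanishing of such a group were given for harmonic Maaß forms by Bruinier and Funke [BF04] and, in genus 2, by Westerholt-Raum [WR15]. In our situation, Shepherd-Barron's description of the ample cone [SB06] allows us to apply a Kodaira type theorem if $w\ge12k+g+1$. For ranks divisible by 24 this inequality never holds.

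The reason is that the line bundle of slope 12 is nef but not ample. Its positivity fails only along the locus of decomposable abelian varieties. We therefore prescribe the form to high order along that locus as well, using averages of theta kernels over the orthogonal group. The main point is that these data are compatible with each other and with the boundary condition. The obstruction to the enlarged problem is then removed by Fujita's vanishing theorem.

Section 1 contains preliminaries, and Section 2 introduces the rotation averages. In Section 3 we study the decomposable locus and prove the vanishing statement. The theorems are proved in Section 4.

# 1 Preliminaries

**§1.1 Modular forms.** Let $\mathbb H_g$ be the Siegel upper half space. The group $\Gamma=\Gamma_g=\mathrm{Sp}_{2g}(\mathbb Z)$ acts on it and on $\mathbb Z^{2g}$, which has the symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$. We set $e(x)=\exp(2\pi i\operatorname{tr}x)$ and $T[v]={}^{\mathrm t}vTv$.

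The subgroup $\mathrm{GL}_g(\mathbb Z)$ acts by $\tau\mapsto u\tau\,{}^{\mathrm t}u$ and leaves forms of even weight invariant. The least positive value of $T$ is attained at a primitive vector. Hence a form $F$ with constant term 1 is extremal if and only if
$$F(\tau)=(\Phi F)(\tau_1)+O\big(e(\tau_{gg})^{k+1}\big),\tag{1.1}$$
where $\tau_1$ is the upper left block of size $g-1$. We put $F_0=1$ in genus 0.

**§1.2 The perfect cone compactification.** We recall the construction from [AMRT10; FC90; SB06]. Given a positive definite real form $T$ on $\mathbb Z^r$ with minimum 1, let $\sigma(T)$ be the cone spanned by the matrices $v\,{}^{\mathrm t}v$ with $T[v]=1$. We call these vectors $v$ its generators. Together with $\{0\}$, these cones form a fan that covers the positive definite matrices. Its maximal cones belong to the perfect forms, which are rational and fall into finitely many classes.

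Fix $g\ge2$ and an even $N\ge4$ such that $NT$ is integral for all perfect forms of minimum 1 and size at most $g$. Let $X$ be the compactification of $Y=\Gamma(N)\backslash\mathbb H_g$ defined by these fans, and let $D$ be its reduced boundary. It is a normal projective variety with an action of $G=\Gamma/\Gamma(N)$.

For $I\subseteq\{1,\dots,g\}$ put $r=|I|$ and $h=g-r$. Let $\Gamma_I$ be the stabilizer of $M_I=\bigoplus_{i\in I}\mathbb Ze_i$. Denote the $I\times I$ block of $\tau$ by $\tau_2$, the complementary diagonal block by $\tau_1$, and the remaining block by $z$. We have an open embedding
$$\mathbb H_g/N\mathrm{Sym}_r(\mathbb Z)\subseteq\mathbb H_h\times\mathbb C^{h\times r}\times\mathbb T,\qquad \mathbb T=\mathrm{Sym}_r(\mathbb C)/N\mathrm{Sym}_r(\mathbb Z).$$
The torus embedding of $\mathbb T$ yields a partial compactification $X_I$ and a $\Gamma_I$-equivariant local isomorphism $X_I\to X$. The group $\Gamma_I$ acts on translations of $\tau_2$ through its image in $\mathrm{GL}(M_I)$.

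Call a point of $X_I$ *deep* if it lies on the orbit of a cone that contains a positive definite matrix of size $r$. For $r=0$ every point is deep. Every point of $X$ is a $G$-translate of the image $x$ of a deep point $\tilde x$. The stabilizer of $x$ in $G$ is the image of the stabilizer of $\tilde x$ in $\Gamma_I$.

The Hodge line bundle $\omega$ is nef, and it is trivialized on $X_I$ in the usual way. The function $e(T\tau_2)$ has order $N\,T[v]$ along the divisor attached to $v$. Thus $ND$ is Cartier. On the chart of $\sigma\subseteq\sigma(T)$, with $T$ perfect, it has the equation $e(T\tau_2)$.

Near a deep point with cone $\sigma$ we have $\operatorname{Im}\tau=y_0+y$, where $y\in\sigma$ and $y_0$ varies in a compact set of positive definite matrices. This implies the following.

(1.2) *If the exponents $T$ of an absolutely convergent Fourier series on $\mathbb H_g$ satisfy $T[v]\ge0$ for all generators $v$ of $\sigma$, then the series is bounded near that point.*

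If the series is also invariant under $N\mathrm{Sym}_r(\mathbb Z)$, it extends holomorphically, because $X$ is normal.

**§1.3 Results on positivity.** Put $L=\omega^{12}(-ND)$. We use the following theorems.

* (Shepherd-Barron [SB06].) The $\mathbb Q$-line bundle $\omega^s(-ND)$ is ample for $s>12$. In particular, $L$ is nef. This is the pullback of his level 1 statement along the finite map $X\to X/G$.
* (Nakamaye [Nak00]; Birkar [Bir17] for singular varieties.) The augmented base locus of a nef line bundle is the union of the positive dimensional subvarieties on which it is not big.
* (Fujita; see Theorem 1.4.35 of [Laz04].) Given a coherent sheaf $\mathcal G$ and an ample line bundle $H$ on a projective variety, there is $t_0$ such that $\mathrm H^i(\mathcal G\otimes H^t\otimes P)=0$ for all $i>0$, all $t\ge t_0$, and all nef line bundles $P$.
* (Raynaud [Ray83].) The torsion points of a closed subset $Z$ of a complex abelian variety lie on finitely many translates of abelian subvarieties, each contained in $Z$.

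# 2 Rotation averages

This section provides a covariant way to extend a product of modular forms to a formal neighborhood of the block diagonal matrices. The construction is closely related to Cohen–Kuznetsov series and to Ibukiyama's differential operators [Ibu99]. We assume that $n=2w\ge g$.

**§2.1 Definition.** Let $\alpha$ be a partition of $\{1,\dots,g\}$ into $s$ parts. Write $\tau_1,\dots,\tau_s$ for the corresponding diagonal blocks of $\tau$, and $\zeta_\alpha$ for the collection of all other entries. Split $x\in\mathbb R^{n\times g}$ accordingly into $x_1,\dots,x_s$, and put $T_a=\frac12{}^{\mathrm t}x_ax_a$. For $\rho\in\mathrm O(n)^s$ let $\rho x=(\rho_1x_1,\dots,\rho_sx_s)$. Define $b_\alpha$ by
$$\int_{\mathrm O(n)^s}e\big(\tfrac12{}^{\mathrm t}(\rho x)(\rho x)\,\tau\big)\,d\rho=b_\alpha(T_1,\dots,T_s;\zeta_\alpha)\prod_ae(T_a\tau_a),\tag{2.1}$$
where $d\rho$ has total mass 1.

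By the first fundamental theorem for $\mathrm O(n)$, the Taylor coefficients of $b_\alpha$ in $\zeta_\alpha$ are polynomials in the $T_a$. They are unique, since $n\ge g$. A coefficient of degree $d$ has degree at most $d$ in the $T_a$.

Let $\partial_a$ be the matrix of derivations with $\partial_ae(T\tau_a)=T\,e(T\tau_a)$. For holomorphic functions $\phi_a$ we define the formal power series
$$\mathrm B_\alpha(\phi_1,\dots,\phi_s)=b_\alpha(\partial_1,\dots,\partial_s;\zeta_\alpha)\prod_a\phi_a(\tau_a).$$
Empty parts are ignored, and for a partition with one part $\mathrm B_\alpha$ is the identity. For the standard partition into two parts we write $\mathrm B$.

**§2.2 Covariance and associativity.**

**Lemma 2.1.** *(i) For $\gamma_1\in\Gamma_a$ and $\gamma_2\in\Gamma_b$ we have*
$$\mathrm B(\phi_1|_w\gamma_1,\phi_2|_w\gamma_2)=\mathrm B(\phi_1,\phi_2)|_w(\gamma_1\times\gamma_2).$$

*(ii) Let $\alpha$ have two parts, and let $\delta$ be the refinement given by partitions $\beta'$ and $\beta''$ of these parts. Then $\mathrm B_\alpha\big(\mathrm B_{\beta'}(\cdots),\mathrm B_{\beta''}(\cdots)\big)=\mathrm B_\delta(\cdots)$.*

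*(iii) Suppose that the row of index $i$ of one of the $T_a$ is zero. Then $b_\alpha$ equals the series obtained by deleting the index $i$.*

*Proof.* For $\eta\in\mathbb H_a$ consider
$$K_\eta(\tau)=\int_{\mathbb R^{n\times a}}e\big(\tfrac12{}^{\mathrm t}xx\,(\tau-\overline\eta)\big)\,dx=\det\big((\tau-\overline\eta)/i\big)^{-w}.$$
Rotation invariance of the Gaussians and (2.1) show that $\mathrm B(K_{\eta_1},K_{\eta_2})$ is the Taylor series of $K_{\operatorname{diag}(\eta_1,\eta_2)}$. If $\gamma$ has bottom blocks $c,d$, then $K_{\gamma\eta}|_w\gamma=\overline{\det(c\eta+d)}^{\,w}K_\eta$. Thus (i) holds for these kernels.

At a given point, each Taylor coefficient of either side of (i) depends bilinearly on finite jets of $\phi_1$ and $\phi_2$. It remains to see that the jets of the $K_\eta$ at a point span all jets. Suppose that a polynomial $p(\partial)$ annihilates every $K_\eta$ there. Then the Laplace transform of $p(T)\,d\mu(T)$ vanishes, where $\mu$ is the image of Lebesgue measure under $x\mapsto\frac12{}^{\mathrm t}xx$. The support of $\mu$ has interior points, so $p=0$.

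The Taylor coefficients of both sides of (ii) are differential operators with constant coefficients. It suffices to compare them on the exponentials in (2.1), where (ii) is the invariance of Haar measure. In (iii), the $i$-th column of $x$ is zero. ∎

# 3 The decomposable locus

Let $E\subset X$ be the closure of the image of all $\Gamma$-translates of $\mathbb H_a\times\mathbb H_{g-a}$, $0<a<g$. It is a proper algebraic subset. We describe it locally, and then show that $L$ is positive away from it.

**§3.1 Local coordinates.** By Minkowski's lemma, an integral matrix of finite order that is congruent to 1 modulo 2 has square 1. The projections onto its two eigenspaces are integral. Given a partition of $\{1,\dots,g\}$ into blocks, a *block sign* is a diagonal matrix in $\mathrm{GL}_g(\mathbb Z)$ that is constant on each block.

**Lemma 3.1.** *Let $x\in X$. After translation by $G$, it is the image of a deep point of some $X_I$, with cone $\sigma$, and there is a partition of $\{1,\dots,g\}$ into blocks with the following properties.*

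*(i) Every generator of $\sigma$ is supported in one block.*

*(ii) The point $x$ has a neighborhood $\Omega=\Omega_0\times\Delta$, where $\Delta$ is a polydisc whose coordinates $\zeta$ are the entries of $\tau$ outside the diagonal blocks. We have $\zeta(x)=0$, and $D\cap\Omega$ is pulled back from $\Omega_0$.*

*(iii) If $\tau\in\mathbb H_g$ represents a point of $\Omega$ in this chart, with $\zeta(\tau)\in\Delta$, then every element of $\Gamma(2)$ that fixes $\tau$ is a block sign.*

*Proof.* Let $x$ be the image of a deep point $\tilde x$. Let $\mathcal S$ be the set of elements of $\Gamma(2)/\Gamma(N)$ such that $x$ lies in the closure of their fixed locus in $Y$. Lift an element of $\mathcal S$ to $\gamma\in\Gamma_I\cap\Gamma(2)$ with $\gamma\tilde x=\tilde x$.

The image $u\in\mathrm{GL}(M_I)$ of $\gamma$ preserves $\sigma$. It therefore fixes the positive definite matrix $y_\sigma=\sum v\,{}^{\mathrm t}v$, where the sum runs over the generators. So $u$ has finite order, and $M_I=M_+\oplus M_-$ splits into eigenlattices. Accordingly $y_\sigma=y_++y_-$. Choose $T_\pm$ with $y_\pm\in\sigma(T_\pm)$. Then $y_\sigma\in\sigma(T_+\oplus T_-)$. Since $y_\sigma$ is in the relative interior of $\sigma$, the cone $\sigma$ is a face of $\sigma(T_+\oplus T_-)$. Its generators thus lie in $M_+\cup M_-$, and $u$ acts trivially on $\sigma$.

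It follows that $\gamma$ commutes with the subtorus $\mathbb T(\sigma)\subseteq\mathbb T$ defined by the span of $\sigma$. Its fixed locus in $\mathbb H_h\times\mathbb C^{h\times r}\times\mathbb T$ is therefore the preimage of a closed subset of $\mathbb H_h\times\mathbb C^{h\times r}\times\mathbb T/\mathbb T(\sigma)$. This quotient is the stratum of $\tilde x$. By the definition of $\mathcal S$, the closed subset contains $\tilde x$.

Choose $\tau_x\in\mathbb H_g$ in the fiber over $\tilde x$. After changing the lifts by elements of $N\mathrm{Sym}_r(\mathbb Z)$, all of them fix $\tau_x$. The stabilizer of $\tau_x$ in $\Gamma(2)$ has exponent at most 2, so the lifts commute. Their simultaneous eigenlattices give an orthogonal decomposition $\mathbb Z^{2g}=\bigoplus U_a$. It is compatible with $M_I$ and with the complex structure of $\tau_x$, and every generator of $\sigma$ lies in one $U_a$.

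Choose a symplectic basis of each $U_a$ adapted to $M_I\cap U_a$. In the new coordinates, $\tau_x$ and $\sigma$ are block diagonal and $\mathcal S$ consists of block signs. This proves (i). It also proves (ii), since the entries of $\tau_2$ outside the diagonal blocks give a torus factor of the chart of $\sigma$.

Shrink $\Omega$ so that no element of $\Gamma(2)/\Gamma(N)$ outside $\mathcal S$ has a fixed point in $\Omega\cap Y$. If $\gamma\in\Gamma(2)$ fixes $\tau$ as in (iii), then it is congruent modulo $N$ to a block sign $\varepsilon$. This sign fixes the image of $\tau$ in $\Omega$. Hence it fixes $\zeta(\tau)$, and so it fixes $\tau$. As $\Gamma(N)$ acts freely, $\gamma=\varepsilon$. ∎

**§3.2 Positivity away from the decomposable locus.** Shepherd-Barron determined the exceptional locus of $L$ in [SB16]. We include a proof of the part that we need. It uses products of theta constants, which Weissauer [Wei86] introduced for a similar purpose.

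**Proposition 3.2.** *If $V\subseteq X$ is irreducible, of positive dimension, and not contained in $E$, then $L|_V$ is big.*

*Proof.* Let $S$ be the stratum of $X$ that contains a dense open subset of $V$, and choose $x\in (V\cap S)\setminus E$. We may assume that $x$ comes from a deep point of $X_I$ with $I=\{h+1,\dots,g\}$, cone $\sigma$, and coordinates $\tau_1^0,z^0$. If $h=0$, then $\omega$ is numerically trivial on $V$, and $L|_V$ is ample by §1.3.

Assume that $h\ge1$. We will construct a nonzero section of $\omega^\kappa(-\mu ND)$ on the normalization of $V$, with $\kappa<12\mu$. This suffices, because $L^{2\mu}$ is the product of this bundle and the ample bundle $\omega^{24\mu-\kappa}(-\mu ND)$.

*Step 1: Torsion points.* Let $(A,\Theta)$ be the principally polarized abelian variety with period matrix $\tau_1^0$. Let $c_1,\dots,c_r\in A$ be the columns of $z^0$, put $c_0=0$, and set
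$$Z=\bigcap_{i=0}^r(\Theta-c_i).$$

Suppose that $Z$ contains a translate $\Theta_0$ of an abelian subvariety $A'$ of dimension $h-1$. Then $\Theta_0$ is a component of $\Theta$. By the decomposition theorem (Theorem 4.3.1 of [BL04]), $A$ is the polarized product of an elliptic curve and $A'$, and $\Theta_0$ is the only translate of $A'$ in $\Theta$. Hence all $c_i$ lie in $A'$. After applying an element of $\Gamma_I$, the first row of $(\tau_1^0\ z^0)$ vanishes off the diagonal. This gives $x\in E$, a contradiction.

Raynaud's theorem now yields, as $\ell\to\infty$,
$$|\Theta\cap A[\ell]|=O(\ell^{2h-2}),\qquad |Z\cap A[\ell]|=O(\ell^{2h-4}).\tag{3.1}$$

*Step 2: A product of theta functions.* Let $\ell$ be even and large. Identify $A[\ell]$ with the set of characteristics $p=(p',p'')\in(\ell^{-1}\mathbb Z/\mathbb Z)^{2h}$, and fix representatives. For $v\in\mathbb Z^r$ set
$$\theta_{p,v}(\tau)=\sum_{\xi\in p'+\mathbb Z^h}e\Big(\tfrac12\tau\Big[\begin{matrix}\xi\\ v\end{matrix}\Big]+{}^{\mathrm t}\xi p''\Big).$$
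For $p\notin Z$ choose $v_p$, either zero or a standard basis vector, such that $\theta_{p,v_p}$ does not vanish at $(\tau_1^0,z^0)$. Take $v_p=0$ whenever $p\notin\Theta$. Then $Q=\frac12\sum v_p{}^{\mathrm t}v_p=O(\ell^{2h-2})$.

Let $T_\sigma$ be a perfect form with $\sigma\subseteq\sigma(T_\sigma)$, and put
$$m=\frac{\ell^{2h}+\ell^{2h-2}}{24}.$$
For large $\ell$ the matrix $mT_\sigma-Q$ is positive definite. Choose an integer $t>r$ such that $tm$ and $Q'=t(mT_\sigma-Q)$ are integral.

Consider the Jacobi theta series
$$\vartheta(\tau)=\sum_{\xi\in\xi_0+\mathbb Z^{h\times r}}e\Big(Q'\,\tau\Big[\begin{matrix}\xi\\ 1_r\end{matrix}\Big]\Big),\qquad \xi_0\in\mathbb Z^{h\times r}(2Q')^{-1}.$$
They have weight $r/2$ and positive semidefinite exponents. They span the sections of the square of an ample line bundle on $A^r$, so one of them does not vanish at $(\tau_1^0,z^0)$. With this choice, and with $\vartheta=1$ if $r=0$, define
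$$\Psi=\vartheta\prod_{p\notin Z}\theta_{p,v_p}^{\,t}=\psi(\tau_1,z)\,e(tm\,T_\sigma\tau_2).$$
Its weight is at most $(t\ell^{2h}+r)/2$, which is less than $12tm$.

We claim that every exponent $T$ of $\Psi$ satisfies
$$T\Big[\begin{matrix}a\\ b\end{matrix}\Big]\ge tm\qquad\text{for all nonzero }(a,b)\in\mathbb Z^h\times\mathbb Z^r.\tag{3.2}$$
For $a=0$ this holds because $T_\sigma$ has minimum 1. In general, each factor $\theta_{p,v_p}$ contributes
$$\tfrac12({}^{\mathrm t}\xi a+{}^{\mathrm t}v_pb)^2\ge\tfrac12\|{}^{\mathrm t}p'a\|^2,$$
where $\|\cdot\|$ is the distance to the nearest integer. For primitive $a$ and even $\ell$ we have
$$\sum_{p\in A[\ell]}\tfrac12\|{}^{\mathrm t}p'a\|^2=\frac{\ell^{2h-1}}2\sum_{i=0}^{\ell-1}\Big\|\frac i\ell\Big\|^2=\frac{\ell^{2h}}{24}+\frac{\ell^{2h-2}}{12}.$$
By (3.1), the sum over $p\notin Z$ is still at least $m$ if $\ell$ is large. If $a\neq0$ is not primitive, we write it as a multiple of a primitive vector and keep only the factors with $v_p=0$. Before taking $t$-th powers, they contribute at least $4\big(\ell^{2h}/24-O(\ell^{2h-2})\big)\ge m$. This proves (3.2).

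Let $\Gamma^{\mathrm J}$ be the kernel of $\Gamma_I\to\mathrm{GL}(M_I)$. By the theta transformation formula, it permutes the characteristics $p$, up to roots of unity in the $\theta_{p,v}$, and it preserves the span of the $\vartheta$. The proof of (3.2) used only the cardinalities in (3.1). So (3.2) holds for all $\Gamma^{\mathrm J}$-translates of $\Psi$.

*Step 3: Restriction to $V$.* Replace $\Psi$ by a power that has integral weight $\kappa$ and is invariant under a subgroup $\Gamma'$ of finite index in $\Gamma^{\mathrm J}\cap\Gamma(N)$ that contains $N\mathrm{Sym}_r(\mathbb Z)$. Let $\mu$ be the corresponding multiple of $tm$. Then $\kappa<12\mu$. Since $e(\mu T_\sigma\tau_2)$ generates $\mathcal O(-\mu ND)$, the function $\Psi$ defines a section of $\omega^\kappa(-\mu ND)$ on a finite unramified cover $S'\to S$. It does not vanish at a point above $x$.

This section is bounded with respect to a continuous metric on the bundle over $X$. Indeed, near a point of the closure of $S$, each branch of $S$ is a torus stratum in a chart that belongs to an isotropic lattice containing $M_I$. The group $\Gamma^{\mathrm J}$ moves that lattice into standard position. There the section is given by finitely many translates $\Psi|\gamma$. Divide them by the monomial that generates $\mathcal O(-\mu ND)$ in that chart. By (3.2) and (1.2), the quotients are bounded.

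Restrict the section to a component of the preimage of $V$ on which it is nonzero, and take its norm. We obtain a nonzero bounded holomorphic section on a dense Zariski open subset of the normalization of $V$. It extends by Riemann's theorem. ∎

**§3.3 A vanishing statement.** Let $\mathcal I$ and $\mathfrak e$ be the radical ideal sheaves of $D$ and $E$. Put $\mathcal I_c=\mathcal I\cap\mathfrak e^{(c)}$, where $\mathfrak e^{(c)}$ is the symbolic power. A holomorphic function is a section of $\mathcal I_c$ if and only if it vanishes on $D$ and vanishes to order at least $c$ along $E\cap Y$.

**Proposition 3.3.** *For every $c\ge1$ there is $c'\ge c$ such that, for all sufficiently large $k$ and all $j\ge0$, the map*
$$\mathrm H^1\big(X,\mathcal I_{c'}\otimes\omega^j\otimes L^k\big)\longrightarrow\mathrm H^1\big(X,\mathcal I_c\otimes\omega^j\otimes L^k\big)$$
*is zero.*

*Proof.* By Proposition 3.2 and the theorem of Nakamaye and Birkar, there are a very ample $H$ and $a>0$ such that the base ideal $\mathfrak b$ of $L^a\otimes H^{-1}$ has its zeros in $E$. Let $\pi:X'\to X$ be the blow-up of $\mathfrak b$, and write $\mathfrak b\mathcal O_{X'}=\mathcal O(-\Sigma)$. The bundle $\pi^*L^a(-\Sigma)$ is ample, since it is the restriction of $H\boxtimes\mathcal O(1)$ under an embedding $X'\subseteq X\times\mathbb P^d$.

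Put $\mathcal G=\mathcal I_c\mathcal O_{X'}$. For large $t$, the sheaf $\mathcal G(-t\Sigma)$ has direct image $\mathfrak b^t\mathcal I_c$ and no higher direct images. Fix such a $t$ for which Fujita's theorem also applies. With $P=\pi^*(\omega^j\otimes L^{k-at})$ we obtain
$$\mathrm H^1\big(X,\mathfrak b^t\mathcal I_c\otimes\omega^j\otimes L^k\big)=0\qquad\text{for }k\ge at.$$

It remains to find $c'$ with $\mathcal I_{c'}\subseteq\mathfrak b^t\mathcal I_c$. The right hand side contains the product of $\mathcal I$ and a power of $\mathfrak e$. By the Artin–Rees lemma it contains $\mathcal I\cap\mathfrak e^s$ for some $s$.

The local rings of $X$ are normal, hence analytically irreducible. Zariski's lemma [Zar49] says that in such a ring the symbolic powers of a prime ideal eventually lie in any given power of the maximal ideal. Applying this at the finitely many associated points of $\mathcal O_X/\mathfrak e^s$ gives $\mathfrak e^{(c')}\subseteq\mathfrak e^s$ for large $c'$. ∎

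# 4 Existence of extremal forms

We call $F_1,\dots,F_g$ as in Theorem III an *extremal sequence of order $c$*. Since $F_1$ has constant term 1, such a sequence satisfies $\Phi F_h=F_{h-1}$. We now extend a sequence of length $g-1$ by one term, first locally on $X$ and then globally.

**§4.1 Admissible sections.** Let $F_1,\dots,F_{g-1}$ be given. A holomorphic section $s$ of $\omega^w$ over an open set $\Omega\subseteq X$ is *$c$-admissible* if the following conditions hold over $\gamma^{-1}\Omega$ for every $\gamma\in\Gamma$.

(A1) Along the boundary divisor of $X_{\{g\}}$, the function $s|_w\gamma-F_{g-1}(\tau_1)$ vanishes to order at least $Nk+1$.

(A2) Along $\mathbb H_a\times\mathbb H_{g-a}$, $0<a<g$, we have $s|_w\gamma=\mathrm B(F_a,F_{g-a})+O(z^c)$.

Condition (A1) depends only on the coset $\gamma\Gamma_{\{g\}}$, because $F_{g-1}$ is modular. Condition (A2) depends only on $\gamma(\Gamma_a\times\Gamma_{g-a})$, by Lemma 2.1(i). Since $\omega^w(-NkD)=\omega^j\otimes L^k$, two $c$-admissible sections differ by a section of
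$$\mathcal I_c\otimes\omega^j\otimes L^k.\tag{4.1}$$
Adding a section of (4.1) preserves $c$-admissibility.

Condition (A1) alone is easy to satisfy locally. A singular, positive semidefinite, half-integral $T$ is $\mathrm{GL}_g(\mathbb Z)$-equivalent to $\operatorname{diag}(T',0)$, and the class of $T'$ is unique. Put $a(T)=a(F_{g-1};T')$ and
$$\Pi(\tau)=\sum_{T\ \mathrm{singular}}a(T)\,e(T\tau).$$
The coefficients grow polynomially, so the series converges absolutely. It is $\mathrm{GL}_g(\mathbb Z)$-invariant, and by (1.2) it is holomorphic near every deep point.

Let $\tau^{(i)}$ arise from $\tau$ by deleting the $i$-th row and column. Extremality of $F_{g-1}$ gives
$$\Pi(\tau)=F_{g-1}(\tau^{(i)})+O\big(e(\tau_{ii})^{k+1}\big).\tag{4.2}$$
Every generator of a cone is $\mathrm{GL}_g(\mathbb Z)$-equivalent to $e_g$. Hence $\Pi$ satisfies (A1) near every deep point.

**§4.2 Local solutions.**

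**Proposition 4.1.** *If $F_1,\dots,F_{g-1}$ is an extremal sequence of order $2c$, then every point of $X$ has a neighborhood that carries a $c$-admissible section.*

*Proof.* Admissibility is preserved by $G$, so we may work on $\Omega=\Omega_0\times\Delta$ as in Lemma 3.1. Let $\mathcal A$ be the set of partitions of $\{1,\dots,g\}$ into two nonempty unions of blocks. For $\alpha\in\mathcal A$, the variables $\zeta_\alpha$ are among the coordinates of $\Delta$. Let $P_\alpha$ be the operator that keeps the Taylor terms of degree less than $c$ in $\zeta_\alpha$. The $P_\alpha$ are commuting projections on $\mathcal O(\Omega)$. By Lemma 3.1(ii), they preserve the space $\mathcal V$ of functions that vanish to order at least $Nk+1$ along $D$.

If the parts of $\alpha$ have sizes $a$ and $b$, put
$$R_\alpha=P_\alpha\,\mathrm B_\alpha(F_a,F_b)-P_\alpha\Pi .$$
The first term is a polynomial in $\zeta_\alpha$ whose coefficients are Fourier series with positive semidefinite exponents. It is holomorphic on $\Omega$ by (1.2).

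*We claim that $R_\alpha\in\mathcal V$.* Let $v$ be a generator of $\sigma$. It lies in one block, say in the first part of $\alpha$. After a change of basis within that block, which commutes with $P_\alpha$ and $\mathrm B_\alpha$, we may assume that $v=e_i$.

Every exponent $T$ that occurs in $F_a$ has $T_{ii}=0$ or $T_{ii}\ge k+1$. By Lemma 2.1(iii), the exponents of the first kind contribute $P_\alpha\mathrm B(F_{a-1},F_b)$, as a function of $\tau^{(i)}$. By hypothesis this equals $P_\alpha F_{g-1}(\tau^{(i)})$. For $a=1$ the equality is trivial. Comparison with (4.2) shows that $R_\alpha$ vanishes to order at least $N(k+1)$ along the divisor of $v$.

*We claim that $P_\beta R_\alpha=P_\alpha R_\beta$ for $\alpha,\beta\in\mathcal A$.* Let $\delta$ be the common refinement of $\alpha$ and $\beta$, with parts of sizes $d_1,\dots,d_4\ge0$. Let $\beta'$ and $\beta''$ be the partitions that $\beta$ induces on the parts of $\alpha$.

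By hypothesis, $F_a$ and $F_b$ differ from $\mathrm B_{\beta'}(F_{d_1},F_{d_2})$ and $\mathrm B_{\beta''}(F_{d_3},F_{d_4})$ by terms of order at least $2c$ in $\zeta_\beta$. The operator $P_\alpha\mathrm B_\alpha$ involves fewer than $c$ derivatives, so $P_\beta$ annihilates the contribution of these terms. Lemma 2.1(ii) gives
$$P_\beta P_\alpha\,\mathrm B_\alpha(F_a,F_b)=P_\beta P_\alpha\,\mathrm B_\delta(F_{d_1},\dots,F_{d_4}).$$
The right hand side is symmetric in $\alpha$ and $\beta$, which proves the claim.

Enumerate $\mathcal A$ as $\alpha_1,\dots,\alpha_q$, and set
$$s=\Pi+\sum_{i=1}^q(1-P_{\alpha_1})\cdots(1-P_{\alpha_{i-1}})R_{\alpha_i}.$$
The first claim gives $s-\Pi\in\mathcal V$, so $s$ satisfies (A1). For $\beta\in\mathcal A$ the second claim gives
$$P_\beta(s-\Pi)=\sum_i(1-P_{\alpha_1})\cdots(1-P_{\alpha_{i-1}})P_{\alpha_i}R_\beta=\Big(1-\prod_i(1-P_{\alpha_i})\Big)R_\beta=R_\beta.$$
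Thus $s$ has the required expansion along $\{\zeta_\beta=0\}$.

No further loci have to be considered in (A2). Every translate of $\mathbb H_a\times\mathbb H_{g-a}$ is the fixed locus of a $\Gamma$-conjugate of $\operatorname{diag}(1_a,-1_{g-a})\in\mathrm{GL}_g(\mathbb Z)$, and this conjugate lies in $\Gamma(2)$. By Lemma 3.1(iii), a translate that meets our chart is $\{\zeta_\beta=0\}$ for some $\beta\in\mathcal A$. The corresponding $\gamma$ is a permutation matrix times an element of $\Gamma_a\times\Gamma_{g-a}$. So (A2) holds. ∎

**§4.3 A proof of the existence theorems.** We prove Theorem III by induction on $g$, for all $c$ at once. For $g=1$ it is the existence of the classical extremal form.

Let $g\ge2$ and $c\ge1$, and choose $c'$ as in Proposition 3.3. For large $w$ there is an extremal sequence $F_1,\dots,F_{g-1}$ of order $2c'$. Proposition 4.1 gives $c'$-admissible sections $s_i$ on the members of an open cover of $X$. Their differences define a class in $\mathrm H^1(X,\mathcal I_{c'}\otimes\omega^j\otimes L^k)$. Analytic and algebraic cohomology agree here, since $X$ is projective.

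For large $w$, Proposition 3.3 shows that the class becomes trivial in the cohomology of (4.1). We can therefore correct the $s_i$ by sections of (4.1) so that they glue. The result is a global $c$-admissible section. Its average over $G$ is again $c$-admissible, and it is a form $F_g\in\mathrm M_w^{(g)}$. By (A1) and (1.1) it is extremal, and (A2) gives the required factorizations. This proves Theorem III. ∎

We deduce Theorem I. The space $\mathrm M_w^{(g)}$ has a basis with rational Fourier coefficients [FC90]. Extremality is thus a linear system over $\mathbb Q$. It has a complex solution, hence a rational one.

The differences of extremal forms that are annihilated by $\Phi$ make up the space
$$\mathrm H^0\big(X,\mathcal I\otimes\omega^j\otimes L^k\big)^G.$$
A power of $L$ descends to $X/G$, and it is nef and big by Proposition 3.2. As $w$ runs through a suitable residue class, the above space consists of the sections of a fixed sheaf of rank 1 on $X/G$, twisted by powers of this bundle. By asymptotic Riemann–Roch for nef bundles (Section 1.4 of [Laz04]), its dimension is asymptotic to $c_gw^{g(g+1)/2}$, where $c_g>0$ does not depend on the residue class. The image of $\Phi$ has dimension $O(w^{g(g-1)/2})$. This proves Theorem I. ∎

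If $4\mid w$ and $w>2g$, then $\mathrm M_w^{(g)}$ is spanned by the theta series of even unimodular lattices of rank $2w$, by Böcherer's theorem [Böc83]. Writing a rational extremal form in terms of these series gives Corollary II. ∎

**§4.4 Small genus.** We finally prove Theorem IV. Assume that $k\ge1$ and $2\le g\le j-1$, and let $F_{g-1}$ be any extremal form. By §4.1, condition (A1) has local solutions. The obstruction to a global solution lies in $\mathrm H^1(X,\mathcal I\otimes\omega^j\otimes L^k)$.

The canonical sheaf of $X$ is $\mathcal K=\mathcal I\otimes\omega^{g+1}$, so
$$\mathcal I\otimes\omega^j\otimes L^k=\mathcal K\otimes\big(\omega^{j-g-1}\otimes L^k\big).$$
The second factor is nef and big. The singularities of $X$ are toric, hence rational. The Grauert–Riemenschneider and Kawamata–Viehweg theorems (Section 4.3 of [Laz04]), applied on a resolution, show that the obstruction space vanishes. Averaging a global solution over $G$ yields an extremal preimage of $F_{g-1}$.

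In genus 2 we can argue directly. We use two consequences of Igusa's structure theorem [Igu62]. Restriction to $z=0$ maps the forms of any even weight onto the symmetric tensors of elliptic modular forms of that weight. Further, there is a form $\chi_{10}=z^2\Delta(\tau_1)\Delta(\tau_2)+O(z^4)$ of weight 10, where $\Delta$ now denotes the discriminant.

Choose $F\in\mathrm M_w^{(2)}$ that restricts to $F_1\otimes F_1$. Both $F$ and $\mathrm B(F_1,F_1)$ are even in $z$. Suppose that for some $1\le i\le k+1$ we have
$$F-\mathrm B(F_1,F_1)=z^{2i}\phi(\tau_1,\tau_2)+O(z^{2i+2}).$$
For $0<m\le k$, the coefficient of $e(m\tau_2)$ in $\mathrm B(F_1,F_1)$ is zero. A nonzero Jacobi form of index $m$ vanishes to order at most $2m$ at $z=0$. So the Fourier–Jacobi coefficients of $F$ of index $0<m<i$ vanish. If $i=k+1$, then $F$ is extremal.

Otherwise, Lemma 2.1(i) shows that $\phi$ is a symmetric tensor of modular forms of weight $w+2i$. By what we have just seen, and since $\Phi F=F_1$, it is divisible by $\Delta(\tau_1)^i\Delta(\tau_2)^i$. Subtracting from $F$ the product of $\chi_{10}^i$ and a suitable form of weight $w-10i$ increases $i$ by one. After at most $k$ steps we arrive at an extremal form. ∎
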